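\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dd}{\,{\rm d}}
\numberwithin{equation}{section}

\title{\textbf{Almost anomalous dissipation of a passive vector\\ from an energy estimate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a divergence-free vector $\bs{u}$ that is carried between two sliding walls by a divergence-free drift $\bs{U}$, according to $\partial_t\bs{u}+\bs{U}\cdot\nabla\bs{u}=-\nabla p+\nu\Delta\bs{u}$. Using a variational principle, Kumar found drifts that dissipate energy at the rate $(\log\nu^{-1})^{-2}$ and make $\bs{u}$ dissipate at least at that rate. We give a short, elementary proof of this theorem. We choose the mean profile of a branching flow so that the flow solves the steady Navier--Stokes equations up to a small error. The energy estimate for $\bs{u}-\bs{U}$ then completes the proof. The argument also shows that the two dissipation rates are comparable, and that the relative mean-square distance between $\nabla\bs{u}$ and $\nabla\bs{U}$ can be made smaller than any given number without losing the logarithmic scaling.
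\end{abstract}

\section{Introduction}

The subject of this paper is the passive vector system
\begin{subequations}\label{eq:pv}
\begin{align}
&\nabla\cdot\bs{u}=0,\\
&\partial_t\bs{u}+\bs{U}\cdot\nabla\bs{u}=-\nabla p+\nu\Delta\bs{u},
\end{align}
\end{subequations}
where the drift $\bs{U}$ is a divergence-free field of our choosing. The system is linear in $\bs{u}$, and a drift that reproduces itself, $\bs{u}=\bs{U}$, is a solution of the Navier--Stokes equations.

For a passive scalar, drifts have been designed to produce anomalous dissipation \citep{DEIJ} and efficient transport between walls \citep{HCD,DT}. \citet{K} posed the corresponding design problem for \eqref{eq:pv}, where the pressure prevents one from following $\bs{u}$ along particle paths. Mixing in the inviscid system was later studied by \citet{KW}.

\subsection{Purpose of the paper}

The main theorem of \citet{K} provides a drift for which both $\bs{U}$ and $\bs{u}$ come within a factor $(\log\nu^{-1})^2$ of anomalous dissipation. It asserts no closeness between the two fields, and bringing them together is left there as a goal for later work. Our purpose is to show that the theorem is easier to prove if one aims for closeness from the start. Once $\bs{u}$ is near $\bs{U}$, its dissipation can be read off from the formula for $\bs{U}$.

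\subsection{Couette flow and the main results}

Let $\Omega$ be either $\mathbb{T}_{L_1}\times[-1/2,1/2]$ or $\mathbb{T}_{L_1}\times[-1/2,1/2]\times\mathbb{T}_{L_3}$, with arbitrary periods $L_1,L_3>0$. On the walls we impose
\begin{align}\label{eq:bc}
\bs{U}=\bs{u}=\pm\tfrac12\bs{e}_1\qquad\text{at}\quad x_2=\pm\tfrac12 .
\end{align}
A solution of \eqref{eq:pv} means a strong solution that satisfies \eqref{eq:bc}, with any initial datum in $H^1(\Omega)$. The long-time volume average and the energy dissipation of a field $\bs{w}$ are
\begin{align}
\langle f\rangle\coloneqq\limsup_{T\to\infty}\frac{1}{T|\Omega|}\int_0^T\!\!\int_\Omega f\dd\bs{x}\dd t,
\qquad
\varepsilon_{\bs{w}}\coloneqq\nu\langle|\nabla\bs{w}|^2\rangle .
\end{align}
We call a drift \emph{admissible} if it is smooth, steady and divergence-free, satisfies \eqref{eq:bc}, and is planar (it is independent of $x_3$ and has no third component).

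\begin{theorem}[Main result I: Almost anomalous dissipation]\label{thm:main}
Fix $\theta\in(0,1)$. There is a constant $c=c(\theta,L_1)>0$ with the following property. For every $0<\nu<1/e$ there is an admissible drift $\bs{U}$ with
\begin{align}\label{eq:mainU}
c\,(\log\nu^{-1})^{-2}\le\varepsilon_{\bs{U}}\le(\log\nu^{-1})^{-2}
\end{align}
such that every solution of \eqref{eq:pv} satisfies $\varepsilon_{\bs{u}-\bs{U}}\le\theta^2\varepsilon_{\bs{U}}$ and
\begin{align}\label{eq:mainu}
(1-\theta)^2\varepsilon_{\bs{U}}\le\varepsilon_{\bs{u}}\le(1+\theta)^2\varepsilon_{\bs{U}} .
\end{align}
\end{theorem}

With $\theta=1/2$, the bounds \eqref{eq:mainU} and the lower bound in \eqref{eq:mainu} give Theorem 1.5 of \citet{K}, which is stated for $0<\nu<1/500$. (The exponent of the logarithm is misprinted as $2$ in that statement. It is $-2$ in the abstract and in the proof.) We deduce Theorem \ref{thm:main} from a construction with a single parameter $a$, which plays the role of the friction velocity.

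\begin{theorem}[Main result II: Drifts with prescribed dissipation]\label{thm:a}
There is a constant $C_0=C_0(L_1)$ with the following property. Whenever $\sqrt{2\nu}\le a\le1/8$, there is an admissible drift $\bs{U}$ such that, for every solution of \eqref{eq:pv},
\begin{align}\label{eq:a}
|\varepsilon_{\bs{U}}-a^2|\le C_0\,a^3\log\nu^{-1},
\qquad
\varepsilon_{\bs{u}-\bs{U}}\le C_0\,a^3\log\nu^{-1}.
\end{align}
\end{theorem}

\begin{remark}
One may also ask that $\bs{U}$ start from the same prescribed datum as $\bs{u}$. As in \citet{K}, this is arranged by altering the drift for $0\le t\le1$. Long-time averages do not see this interval, so both theorems still apply, with $\bs{u}(1,\cdot)$ as the initial datum.
\end{remark}

\subsection{Comparison with earlier work}

The only earlier proof that we know of is the one in \citet{K}. It passes to the steady problem, symmetrizes it, and derives a variational formula for $\varepsilon_{\bs{u}}$ that contains the Leray projector and an inverse Laplacian. A test field is inserted into this formula, and its advection is expanded in Fourier modes. The nonlocal term is then controlled by a Calder\'on--Zygmund bound and by a separate lemma for its horizontal mean. None of these steps is needed here. We use one energy estimate and a pointwise bound on the error with which $\bs{U}$ solves the Navier--Stokes equations.

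The oscillating part of our drift is not new. It is a version of the inclined branching flow of \citet{K}, who also used a primitive in $x_1$ to estimate oscillating terms. That flow is adapted from \citet{DT}, where the quadratic partition of unity and the square-root law for the width of the rolls appear, and it has antecedents in the multi-wavenumber fields of \citet{B69}. Recovering a mean profile from a Reynolds stress is classical; see \citet{B70}. The energy estimate for the deviation from a fixed field with the right boundary values underlies the background method \citep{DC}, where it gives upper bounds.

What we add is the observation that two changes turn the branching flow into an approximate Navier--Stokes solution. First, the rolls are refined down to the viscous length $\nu/a$ and end at the edge of a thicker layer of exactly laminar flow. Second, the mean profile is computed from the rolls rather than chosen independently. The laminar layers then dissipate about $a^2$ and produce no error. Each of the $O(\log\nu^{-1})$ generations of rolls adds $O(a^3)$ to the dissipation and to the error. The laminar layers dominate as long as $a\log\nu^{-1}$ is small, which explains the rate $(\log\nu^{-1})^{-2}$.

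\subsection{Organization of the paper}

Section \ref{sec:energy} contains the energy estimate. In Section \ref{sec:design} we build the drift and prove both theorems. Section \ref{sec:end} records a further consequence and an open question.

\section{Energy estimate for the difference $\bs{u}-\bs{U}$}\label{sec:energy}

\begin{proposition}[Approximate solutions nearly reproduce themselves]\label{prop:energy}
Let $\bs{U}$ be admissible, and suppose that
\begin{align}\label{eq:approx}
\bs{U}\cdot\nabla\bs{U}+\nabla P-\nu\Delta\bs{U}=\partial_1\bs{G}
\end{align}
for some smooth $P$ and $\bs{G}$ on $\Omega$. Then every solution of \eqref{eq:pv} satisfies $\varepsilon_{\bs{u}-\bs{U}}\le\nu^{-1}\langle|\bs{G}|^2\rangle$.
\end{proposition}

\begin{proof}
The field $\bs{v}=\bs{u}-\bs{U}$ is divergence-free, vanishes on the walls, and solves
\begin{align*}
\partial_t\bs{v}+\bs{U}\cdot\nabla\bs{v}+\nabla(p-P)-\nu\Delta\bs{v}=-\partial_1\bs{G}.
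\end{align*}
Multiply by $\bs{v}$ and integrate over $\Omega$. The advection and pressure terms drop out. With $L^2(\Omega)$ norms, we obtain
\begin{align*}
\frac{\rm d}{{\rm d}t}\|\bs{v}\|^2+2\nu\|\nabla\bs{v}\|^2
=2\int_\Omega\bs{G}\cdot\partial_1\bs{v}\dd\bs{x}
\le\nu\|\nabla\bs{v}\|^2+\nu^{-1}\|\bs{G}\|^2 .
\end{align*}
Hence $\nu\int_0^T\|\nabla\bs{v}\|^2\dd t\le\|\bs{v}(0)\|^2+T\nu^{-1}\|\bs{G}\|^2$. Divide by $T|\Omega|$ and let $T\to\infty$.
\end{proof}

\section{Branching flow design with a balanced mean profile}\label{sec:design}

All fields constructed below are planar, so we omit $x_3$. An overbar denotes the average in $x_1$, and a prime denotes a derivative in $x_2$. The constants implicit in $\lesssim$ and $\sim$ depend only on $L_1$.

\subsection{Parameters and cutoff functions}

Let $\sqrt{2\nu}\le a\le1/8$. Put $\delta\coloneqq\nu/a$, so that $\delta\le1/16$, and let $n$ be the integer with $\delta^{-1}\le2^n<2\delta^{-1}$. The rolls will occupy the core $|x_2|<b$, where $b\in[1/4,1/2]$ is chosen below. We measure the distance to the edge of the core by the smooth function
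\begin{align}\label{eq:rho}
\rho(x_2)\coloneqq b^2-x_2^2,
\qquad
\tfrac14(b-|x_2|)\le\rho\le b-|x_2|\quad\text{for }|x_2|\le b .
\end{align}

Fix a smooth function $\zeta$ on $\mathbb{R}$ that vanishes outside $(1/4,4)$ and satisfies $\sum_{j\in\mathbb{Z}}\zeta(4^{-j}r)^2=1$ for $r>0$. To obtain one, take a smooth $\phi\ge0$ that is positive exactly on $(1/4,4)$ and divide it by $(\sum_j\phi(4^{-j}r)^2)^{1/2}$. For $0\le j\le n$, set
\begin{align}
\zeta_j(x_2)\coloneqq\zeta\Big(\frac{\rho(x_2)}{4^j\delta}\Big),
\qquad
k_j\coloneqq\frac{2\pi}{L_1}\,2^{n-j},
\qquad\text{and let}\quad
m\coloneqq\sum_{j=0}^n\zeta_j^2 .
\end{align}
The function $m$ is even, and $0\le m\le1$. All the $\zeta_j$ vanish outside the interval $S\coloneqq\{x_2:\rho\ge\delta/4\}$. Moreover, $m=1$ where $\rho\ge\delta$, since the indices $j<0$ and $j>n$ would contribute nothing there. By \eqref{eq:rho},
\begin{align}\label{eq:meas}
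\big|\{x_2:0\le\rho<\delta\}\big|\le8\delta,
\qquad
\int_S\frac{{\rm d}x_2}{\rho}\le8\int_{\delta/4}^{1/2}\frac{{\rm d}r}{r}\le8\log\nu^{-1}.
\end{align}

We choose $b$ so that
\begin{align}\label{eq:b}
\int_{-1/2}^{1/2}(1-m)\dd x_2=\frac{\nu}{a^2}.
\end{align}
This is possible because the integral depends continuously on $b$, is at least $1/2\ge\nu/a^2$ for $b=1/4$, and is at most $8\delta\le\nu/a^2$ for $b=1/2$.

\subsection{Choice of the drift $\bs{U}$}

Define
\begin{align}
\Psi\coloneqq\sqrt2\,a\sum_{j=0}^n\zeta_j(x_2)\,\frac{\sin k_j(x_1+x_2)}{k_j},
\qquad
W(x_2)\coloneqq\frac{a^2}{\nu}\int_0^{x_2}(1-m(y))\dd y,
\end{align}
and set
\begin{align}
\bs{V}\coloneqq(-\partial_2\Psi,\partial_1\Psi),
\qquad
\bs{U}\coloneqq W\bs{e}_1+\bs{V}.
\end{align}
The field $\bs{V}$ vanishes for $x_2\notin S$, and $W(\pm1/2)=\pm1/2$ by \eqref{eq:b}. Thus $\bs{U}$ is admissible. Since $a^2/\nu=a/\delta$, the properties of $m$ and \eqref{eq:meas} give
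\begin{align}\label{eq:W}
0\le W'\le\frac a\delta,
\qquad
W=W'=0\ \text{ where }\rho\ge\delta,
\qquad
|W|\le4a\ \text{ on }S .
\end{align}

The components of $\bs{V}$ are
\begin{align*}
V_2=\sqrt2\,a\sum_j\zeta_j\cos k_j(x_1+x_2),
\qquad
V_1=-V_2-\sqrt2\,a\sum_j\frac{\zeta_j'}{k_j}\sin k_j(x_1+x_2).
\end{align*}
These sines and cosines are mutually orthogonal in $x_1$, so
\begin{align}\label{eq:stress}
\ol{\bs{V}}=\bs{0},\qquad\ol{V_2^2}=a^2m,\qquad\ol{V_1V_2}=-a^2m .
\end{align}
This is the reason for our choice of $W$: the mean momentum flux $\nu W'-\ol{V_1V_2}$ equals $a^2$ at every height.

Take $P\coloneqq-a^2m$. Using $\nu W''=-a^2m'$, we find
\begin{align*}
\bs{U}\cdot\nabla\bs{U}+\nabla P-\nu\Delta\bs{U}=\bs{g}-a^2m'(\bs{e}_2-\bs{e}_1),
\end{align*}
where $\bs{g}\coloneqq I+II+III$ and
\begin{align}
I\coloneqq\bs{V}\cdot\nabla\bs{V},
\qquad
II\coloneqq-\nu\Delta\bs{V},
\qquad
III\coloneqq W\partial_1\bs{V}+V_2W'\bs{e}_1 .
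\end{align}
By \eqref{eq:stress}, the terms $II$ and $III$ have zero average in $x_1$, while $\ol{I}=(\ol{V_2\bs{V}})'=a^2m'(\bs{e}_2-\bs{e}_1)$. Therefore \eqref{eq:approx} holds with the smooth, $L_1$-periodic field
\begin{align}\label{eq:G}
\bs{G}(x_1,x_2)\coloneqq\int_0^{x_1}\big(\bs{g}(s,x_2)-\ol{\bs{g}}(x_2)\big)\dd s .
\end{align}

\subsection{Pointwise estimates on $I$, $II$ and $III$}

We claim that
\begin{align}\label{eq:g}
|\bs{g}|\lesssim\frac{a^2}{\rho}\qquad\text{for }x_2\in S .
\end{align}
Fix $x_2\in S$ and put $\ell\coloneqq\sqrt{\delta\rho}$, so that $\ell\le2\rho$. Call an index $j$ \emph{active} if $4^{j-1}\delta<\rho<4^{j+1}\delta$. At most two indices are active, and the other $\zeta_j$ vanish at $x_2$ together with all their derivatives. For an active index we have $k_j^{-1}\sim2^j\delta\sim\ell$, and the chain rule gives $|\zeta_j^{(q)}|\lesssim\rho^{-q}$ for $0\le q\le3$.

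The derivative along the rolls, $D\coloneqq\partial_2-\partial_1$, annihilates $x_1+x_2$. In $\Psi$ it therefore acts only on the cutoffs, whereas $\partial_1$ acts only on the sines. Hence
\begin{align}\label{eq:Psi}
|\partial_1^{\,i}D^q\Psi|\lesssim a\,\ell^{1-i}\rho^{-q}\qquad\text{for }i+q\le3 .
\end{align}
Since $\partial_2=\partial_1+D$ and $\ell\le2\rho$, it follows that
\begin{align}\label{eq:V}
|\nabla^i\bs{V}|\lesssim\frac{a}{\ell^{i}}\quad(i=0,1,2),
\qquad
|D\bs{V}|\lesssim\frac a\rho .
\end{align}
For $I$ we use the identity $\bs{V}\cdot\nabla=(\partial_1\Psi)D-(D\Psi)\partial_1$, and for $II$ we use $\nu=a\delta$:
\begin{align*}
|I|\lesssim a\cdot\frac a\rho+\frac{a\ell}{\rho}\cdot\frac a\ell\lesssim\frac{a^2}{\rho},
\qquad\qquad
|II|\lesssim\frac{\nu a}{\ell^2}=\frac{a^2}{\rho}.
\end{align*}
By \eqref{eq:W}, the term $III$ vanishes unless $\delta/4\le\rho<\delta$. In that range $\ell\sim\rho\sim\delta$, so \eqref{eq:W} and \eqref{eq:V} give $|III|\lesssim a^2/\rho$. This proves \eqref{eq:g}.

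\subsection{Proof of Theorem \ref{thm:a}}

At a height where no index is active, and in particular outside $S$, both $\bs{g}$ and $\bs{G}$ vanish. At any other height, let $j$ be the largest active index. Because $k_{j-1}=2k_j$, the integrand in \eqref{eq:G} has period $2\pi/k_j\sim\ell$. Its integral over each period is zero, so \eqref{eq:g} gives $|\bs{G}|\lesssim a^2\ell/\rho$. Proposition \ref{prop:energy} and \eqref{eq:meas} now yield
\begin{align*}
\varepsilon_{\bs{u}-\bs{U}}\le\frac1\nu\langle|\bs{G}|^2\rangle
\lesssim\frac{a^4\delta}{\nu}\int_S\frac{{\rm d}x_2}{\rho}
\lesssim a^3\log\nu^{-1}.
\end{align*}

Next, $\ol{\bs{V}}=\bs{0}$ implies that $\varepsilon_{\bs{U}}=\varepsilon_{W\bs{e}_1}+\varepsilon_{\bs{V}}$. For the mean flow,
\begin{align*}
\varepsilon_{W\bs{e}_1}=a^2\int_{-1/2}^{1/2}(1-m)W'\dd x_2=a^2-a^2\int_SmW'\dd x_2,
\end{align*}
and the last integral lies in $[0,8a]$ by \eqref{eq:W}. For the rolls, \eqref{eq:V} and \eqref{eq:meas} give
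\begin{align*}
\varepsilon_{\bs{V}}\lesssim\frac{\nu a^2}{\delta}\int_S\frac{{\rm d}x_2}{\rho}\lesssim a^3\log\nu^{-1}.
\end{align*}
Since $\nu\le1/128$, we have $\log\nu^{-1}>1$, and \eqref{eq:a} follows.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Put $\Lambda\coloneqq\log\nu^{-1}>1$ and
\begin{align*}
\eta\coloneqq\min\Big\{\frac18,\frac{\theta^2}{2C_0}\Big\},
\qquad
a\coloneqq\frac{\eta}{\Lambda}.
\end{align*}
If $a^2\ge2\nu$, take the drift of Theorem \ref{thm:a}. The right-hand sides in \eqref{eq:a} are at most $\theta^2a^2/2$. Hence $a^2/2\le\varepsilon_{\bs{U}}\le3a^2/2$ and $\varepsilon_{\bs{u}-\bs{U}}\le\theta^2\varepsilon_{\bs{U}}$.

If $a^2<2\nu$, take the laminar flow $\bs{U}=x_2\bs{e}_1$. Then $a^2/2<\varepsilon_{\bs{U}}=\nu=e^{-\Lambda}\le\Lambda^{-2}$, and Proposition \ref{prop:energy} with $P=0$ and $\bs{G}=\bs{0}$ gives $\varepsilon_{\bs{u}-\bs{U}}=0$.

In both cases \eqref{eq:mainU} holds with $c=\eta^2/2$. Finally, $\bs{w}\mapsto\varepsilon_{\bs{w}}^{1/2}$ obeys the triangle inequality, so
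\begin{align*}
\big|\varepsilon_{\bs{u}}^{1/2}-\varepsilon_{\bs{U}}^{1/2}\big|\le\varepsilon_{\bs{u}-\bs{U}}^{1/2}\le\theta\,\varepsilon_{\bs{U}}^{1/2},
\end{align*}
which is \eqref{eq:mainu}.\qed

\section{Conclusion and outlook}\label{sec:end}

We have obtained almost anomalous dissipation from a drift that nearly reproduces itself. The same drifts realize a whole range of rates. Take $a^2=\nu^\alpha(\log\nu^{-1})^\beta$, where either $0<\alpha<1$ and $\beta\in\mathbb{R}$, or $\alpha=0$ and $\beta<-2$. Theorem \ref{thm:a} applies for small $\nu$, and $a\log\nu^{-1}\to0$. Thus, as $\nu\to0$,
\begin{align*}
\varepsilon_{\bs{U}}=(1+o(1))\,a^2,
\qquad
\varepsilon_{\bs{u}}=(1+o(1))\,a^2,
\qquad
\varepsilon_{\bs{u}-\bs{U}}=o(a^2).
\end{align*}
This answers Question 1.3 of \citet{K}, on enhanced dissipation, for these exponents. It includes the rate $\nu^{1/3}$, which is obtained there by a separate construction.

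These results do not produce exact Navier--Stokes solutions. If $\bs{U}+\bs{v}$ were one, the equation for $\bs{v}$ would contain the term $\bs{v}\cdot\nabla\bs{U}$, which the energy estimate does not control. Nor do they remove the logarithm, since our error bound charges every generation of rolls the same amount. This suggests the following question.

\begin{question}[Approximate solutions with anomalous dissipation]
Is there a family of smooth, steady, divergence-free drifts satisfying \eqref{eq:bc}, possibly three-dimensional, for which $\varepsilon_{\bs{U}}\sim1$ and $\varepsilon_{\bs{u}-\bs{U}}\le\frac14\varepsilon_{\bs{U}}$ as $\nu\to0$?
\end{question}

\begin{thebibliography}{9}

\bibitem[Busse(1969)]{B69}
Busse, F.~H. (1969).
On Howard's upper bound for heat transport by turbulent convection.
\emph{J. Fluid Mech.}, 37:457--477.

\bibitem[Busse(1970)]{B70}
Busse, F.~H. (1970).
Bounds for turbulent shear flow.
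\emph{J. Fluid Mech.}, 41:219--240.

\bibitem[Doering and Constantin(1994)]{DC}
Doering, C.~R. and Constantin, P. (1994).
Variational bounds on energy dissipation in incompressible flows: Shear flow.
\emph{Phys. Rev. E}, 49:4087--4099.

\bibitem[Doering and Tobasco(2019)]{DT}
Doering, C.~R. and Tobasco, I. (2019).
On the optimal design of wall-to-wall heat transport.
\emph{Comm. Pure Appl. Math.}, 72:2385--2448.

\bibitem[Drivas et~al.(2022)]{DEIJ}
Drivas, T.~D., Elgindi, T.~M., Iyer, G., and Jeong, I.-J. (2022).
Anomalous dissipation in passive scalar transport.
\emph{Arch. Ration. Mech. Anal.}, 243:1151--1180.

\bibitem[Hassanzadeh et~al.(2014)]{HCD}
Hassanzadeh, P., Chini, G.~P., and Doering, C.~R. (2014).
Wall to wall optimal transport.
\emph{J. Fluid Mech.}, 751:627--662.

\bibitem[Kumar(2024)]{K}
Kumar, A. (2024).
Almost anomalous dissipation in advection-diffusion of a divergence-free passive vector.
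arXiv:2409.15000.

\bibitem[Kumar and Weber(2026)]{KW}
Kumar, A. and Weber, F. (2026).
Mixing and small-scale formation in a passive divergence-free vector field.
arXiv:2605.12883.

\end{thebibliography}

\end{document}
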